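\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\Z}{\mathcal Z}
\newcommand{\rad}{\mathrm{rad}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Uniqueness of radial bound states for double phase equations]{Uniqueness of radial bound states for\\ double phase equations in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all finite energy radial solutions of the double phase equation $-\Delta_pu-\operatorname{div}(|x|^{-b}|\nabla u|^{q-2}\nabla u)=|x|^{-c}|u|^{s-2}u$ in $\R^N$, in the whole superscaled range where Perera and Winkert recently found infinitely many. For every $k\ge0$ there is, up to sign, exactly one such solution with $k$ zeros, and it is nondegenerate. The same classification holds for rotation invariant operators with increasing growth index, including sums of $p$-Laplacians and the Born-Infeld operator. As a consequence, the optimizers of the Sobolev interpolation inequality with two gradient norms are unique up to its symmetries. The proof treats the rescaled flux as the unknown and compares the times at which it takes the same absolute value.
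\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<q<N$ and $0\le b<N-q$. The subject of this paper is the equation
\begin{equation}\label{main}
-\operatorname{div}\left(|\nabla u|^{p-2}\nabla u+|x|^{-b}|\nabla u|^{q-2}\nabla u\right)=|x|^{-c}|u|^{s-2}u\quad\text{in }\R^N.
\end{equation}
Put $\alpha=b/(q-p)$, $p^\ast=Np/(N-p)$, and $q_b^\ast=Nq/(N-q-b)$. The two terms on the left behave alike under $u\mapsto t^{\alpha+1}u(\cdot/t)$. Using this scaling and the cohomological index, Perera and Winkert \cite[Theorem 4.2]{PW} proved that \eqref{main} has infinitely many radial solutions of finite energy when
\begin{equation}\label{range}
c\ge0,\quad N\Big(1-\frac{s}{p^\ast}\Big)<c<\min\Big\{N\Big(1-\frac{s}{q_b^\ast}\Big),\,(\alpha+1)s-\alpha p\Big\}.
\end{equation}
This is the superscaled part of their compact embedding triangle. For $c=0$ it is the whole interval $p^\ast<s<q_b^\ast$. The minimax construction does not show how many zeros the solutions have, or whether there are others. We answer both questions. The paper has two main contributions:
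\begin{enumerate}
\item[(a)] \emph{The classification of radial solutions.} Under \eqref{range}, each nodal class contains exactly one pair $\pm u_k$ of solutions (Theorem \ref{thm:dp}).
\item[(b)] \emph{Uniqueness for nonhomogeneous operators.} The structural property behind (a) is that the growth index of the operator increases with the gradient. The result therefore extends to a general class of operators (Theorem \ref{thm:phi}).
\end{enumerate}

\subsection{Background and related work}

For $-\Delta u+u=u^{s-1}$, uniqueness of the positive radial solution was proved by Coffman \cite{Co} in the three-dimensional cubic case and by Kwong \cite{Kw} in general. Erbe and Tang \cite{ET}, Serrin and Tang \cite{ST}, and Tang \cite{T00} obtained uniqueness theorems for the $p$-Laplacian; see also Pucci, Zhang, and Zhong \cite{PZZ}. Franchi, Lanconelli, and Serrin \cite{FLS} and Pucci and Serrin \cite{PS} allow more general operators, but for nonlinearities that are negative near zero.

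Sign-changing solutions are harder. Cort\'azar, Garc\'{\i}a-Huidobro, and Yarur \cite{CGY} proved uniqueness in each nodal class for certain semilinear equations. The corresponding conjecture of Berestycki and Lions for $-\Delta u+u=|u|^{s-2}u$, $N\ge3$, was settled only recently, by Tang \cite{T24}. Double power nonlinearities have since been treated by Chen and Wang \cite{CW} and by Guo, Ji, and Luo \cite{GJL}.

For nonhomogeneous operators without a mass term, existence results are available. Besides \cite{PW}, we mention Pomponio and Watanabe \cite{PoW} for sums of $p$-Laplacians, de Medeiros, do Nascimento, and Siciliano \cite{MNS} for the $(p,q)$-Laplacian, and Bonheure, De Coster, and Derlet \cite{BDD} for the Born-Infeld operator. To our knowledge, uniqueness was open in these problems even for the positive radial solution.

Our shooting scheme is that of Coffman and Kwong. The functions $Q$, $M$, $T$ of Section \ref{sec:lin}, and the idea of carrying their signs from one nodal region to the next by a reflection, are adapted from Tang \cite{T24}. Those arguments rely on the homogeneity of the operator. We recover homogeneity by taking the flux as the unknown, which creates three difficulties. The Poho\v{z}aev function need not be positive. The equation for the flux is sublinear at large amplitudes when $s<q$. Finally, the flux might oscillate within one nodal region. These are overcome in Lemma \ref{lem:B}, in Lemmas \ref{lem:valley} and \ref{lem:picone}, and in Proposition \ref{prop:mono}, respectively.

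\subsection{Functional setting}

As in \cite{PW}, $W$ is the completion of $C_c^\infty(\R^N)$ in the norm $\|\nabla u\|_p+\||x|^{-b/q}\nabla u\|_q$, and $W_\rad$ is its radial subspace. A weak radial solution is a function in $W_\rad$ that satisfies \eqref{main} against all test functions in $W_\rad$. We use the following facts from \cite[Theorem 1.1 and Lemmas 2.1, 2.4, 2.6]{PW}. Under \eqref{range}, $W_\rad$ embeds compactly in $L^s(\R^N;|x|^{-c})$. Radial functions in $C_c^\infty(\R^N)$ are dense in $W_\rad$. Each $u\in W_\rad$ is locally absolutely continuous in $r=|x|>0$ and satisfies $|u(r)|\le Cr^{-(N-q-b)/q}$. A function in $W^{1,1}_{\rm loc}(\R^N\setminus\{0\})$ belongs to $W$ if $|\nabla u|+|u|/|x|$ lies in $L^p(\R^N)\cap L^q(\R^N;|x|^{-b})$.

\subsection{Main contributions and results}

Zeros of a radial function are counted in the variable $r\in(0,\infty)$.

\subsubsection*{The double phase equation}

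\begin{theorem}\label{thm:dp}
Assume \eqref{range}. For every integer $k\ge0$, equation \eqref{main} has exactly one weak radial solution $u_k$ with $k$ zeros and $u_k(0)>0$. Every nontrivial weak radial solution is one of the functions $\pm u_k$. Moreover:
\begin{enumerate}
\item[\textnormal{(i)}] The values $u_k(0)$ increase strictly to infinity, and $r^{(N-p)/(p-1)}u_k(r)$ has a finite nonzero limit as $r\to\infty$.
\item[\textnormal{(ii)}] Each $u_k$ is nondegenerate in the following sense: the derivative of the radial solution with respect to $u(0)$, taken at $u_k(0)$, stays away from zero as $r\to\infty$.
\end{enumerate}
\end{theorem}

\subsubsection*{General operators}

Let $0<\omega\le\infty$ and let $\varphi\colon[0,\omega)\to[0,\infty)$ be an increasing bijection of class $C^1$ on $(0,\omega)$. Consider
\begin{equation}\label{phi}
-\operatorname{div}\Big(\varphi(|\nabla u|)\frac{\nabla u}{|\nabla u|}\Big)=|u|^{s-2}u\quad\text{in }\R^N.
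\end{equation}
Here a solution is a weak solution $u\in C^1(\R^N)$ with $|\nabla u|<\omega$. It has finite energy if $\varphi(|\nabla u|)|\nabla u|+|u|^s$ is integrable.

\begin{theorem}\label{thm:phi}
Suppose that $y^{1-p}\varphi(y)$ has a finite positive limit as $y\searrow0$, where $1<p<N$, and that $y\varphi'(y)/\varphi(y)$ is strictly increasing, with limit $q-1\le\infty$ as $y\nearrow\omega$. Let $p^\ast<s<q^\ast$, where $q^\ast=Nq/(N-q)$ if $q<N$ and $q^\ast=\infty$ otherwise. Then the conclusions of Theorem \ref{thm:dp} hold for the finite energy radial solutions of \eqref{phi}.
\end{theorem}

This covers positive combinations of two or more different $p_i$-Laplacians with $\min p_i<N$. It also covers the Born-Infeld equation
\[
-\operatorname{div}\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}=|u|^{s-2}u,\quad N\ge3,\quad s>\frac{2N}{N-2}.
\]
Both theorems are special cases of Theorem \ref{thm:general}.

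\subsubsection*{Optimizers without symmetry assumptions}

\begin{corollary}\label{cor:GN}
Let $b=c=0$, $1<p<q<N$, $0<\vartheta<1$, and $1/s=\vartheta/p^\ast+(1-\vartheta)/q^\ast$. The nonzero functions in $W$ that give equality in the sharp inequality
\[
\|u\|_s\le C\,\|\nabla u\|_p^{\vartheta}\,\|\nabla u\|_q^{1-\vartheta}
\]
are exactly $A\,u_0(B(x-x_0))$, with $A\ne0$, $B>0$, and $x_0\in\R^N$.
\end{corollary}

\subsection{Organization of the paper}

Section \ref{sec:rad} introduces a planar system that contains both equations and describes the behavior of its solutions at the origin and at infinity. Section \ref{sec:lin} proves the main estimate on the linearized system, for solutions that we call monotone. In Section \ref{sec:res} we classify the monotone solutions of finite energy, show that there are no others, and deduce the results above.

\section{Radial setting}\label{sec:rad}

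\subsection{The radial system}

Let $t=\log r$, with a dot for $\mathrm d/\mathrm dt$. Given $\beta,\gamma,n>0$ and $p,s>1$, we study
\begin{equation}\label{sys}
\dot u=-e^{\gamma t}\psi(e^{-\beta t}\Phi),\quad \dot\Phi=e^{nt}|u|^{s-2}u.
\end{equation}
Write $p'=p/(p-1)$ and
\[
\kappa=s-1,\quad \sigma=\beta+\gamma,\quad d=n-\beta,\quad \eps=d+\kappa\gamma,\quad a=\frac ns,\quad a_p=\frac\sigma p-\gamma.
\]
Then $\kappa\sigma-\eps=\kappa\beta-d=s(\beta-a)$ and $\sigma+\eps=s(a+\gamma)$. The following assumptions are in force until Subsection \ref{sec:appl}.
\begin{enumerate}
\item[(H$_1$)] $\psi$ is odd and continuous on $\R$, and $C^1$ with $\psi'>0$ on $(0,\infty)$. The ratio $\psi(z)/z^{1/(p-1)}$ has a finite positive limit as $z\searrow0$. The index $\iota(z)=z\psi'(z)/\psi(z)$ is strictly decreasing on $(0,\infty)$, with limit $\iota_\infty$ at infinity.
\item[(H$_2$)] $\eps>0$, $\gamma+d\iota_\infty>0$, and $n\le\min\{\sigma,2\beta\}$.
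\item[(H$_3$)] $\sigma/p'<\beta-a<\sigma/(1+\iota_\infty)$.
\end{enumerate}
The first inequality in (H$_3$) says that $a<a_p$. Together with $\eps>0$, it gives $s>p$. By (H$_1$), $0<\iota<\iota(0+)=1/(p-1)$. Define the even functions
\[
\Psi(z)=\int_0^z\psi,\quad \nu=\frac{z\psi}{\Psi},\quad g=\kappa\iota-1,\quad \bar g=\kappa\nu-s=\frac1{\Psi}\int_0^zg\dd\Psi.
\]
On $(0,\infty)$, the functions $g$, $\bar g$, $\nu$ are strictly decreasing, $-1<g<\bar g$, and $\nu$ goes from $p'$ to $1+\iota_\infty$. So there is a unique $z_c>0$ with $\nu(z_c)=\sigma/(\beta-a)$, and $\bar g(z_c)=\eps/(\beta-a)>0$. Chebyshev's inequality gives
\begin{equation}\label{cheb}
\int_0^\ell Dg\dd\Psi<\bar g(\ell)\int_0^\ell D\dd\Psi
\end{equation}
for every nondecreasing, nonconstant, $\mathrm d\Psi$-integrable function $D$ on $(0,\ell)$.

\subsection{Energy and Poho\v{z}aev identities}

In terms of $v=e^{-\gamma t}u$ and the rescaled flux $z=e^{-\beta t}\Phi$, system \eqref{sys} reads
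\begin{equation}\label{vz}
\dot v=-\gamma v-\psi(z),\quad \dot z=-\beta z+Hv,\quad\text{where } H=e^{\eps t}|v|^{s-2}.
\end{equation}
Functions such as $\psi$, $\Psi$, $g$ are evaluated at $z(t)$ unless indicated otherwise. Set
\[
E=\frac{Hv^2}{s}+\Psi,\quad P=E-avz,\quad \Pi=Hv^2+\kappa z\psi-nvz=sP+\bar g\Psi.
\]
Differentiation gives
\begin{align}
\dot E&=-(\sigma-n)Hv^2/s-\beta z\psi,\label{dE}\\
\ddt(e^{\sigma t}vz)&=e^{\sigma t}(Hv^2-z\psi),\label{dN}\\
\ddt(e^{\sigma t}P)&=e^{\sigma t}\Psi\,\big(\sigma-(\beta-a)\nu\big),\label{dP}\\
\ddt(e^{\sigma t}\Pi)&=e^{\sigma t}\psi\,(\eps z+g\dot z).\label{dPi}
\end{align}
Thus $-CE\le\dot E\le0$. The function $e^{\sigma t}P$ decreases where $|z|<z_c$ and increases where $|z|>z_c$. Note that $e^{\sigma t}vz=u\Phi$ and $e^{\sigma t}Hv^2=e^{nt}|u|^s$. We also use the ratios
\[
\theta=\frac{\psi}{v}=-\frac{\dot u}u,\quad Z=\frac{Hv}z=\frac{\dot\Phi}\Phi,\quad Y=\beta-Z=-\frac{\dot z}z,\quad \Gamma=Z+\kappa\theta-n=\frac\Pi{vz}.
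\]
Where $vz\ne0$, they satisfy
\begin{equation}\label{ratios}
\dot\theta=\theta(\theta+\gamma-\iota Y),\quad \dot Z=-Z\Gamma=-\frac{H\Pi}{z^2},\quad P=vz\Big(\frac\theta\nu+\frac Zs-a\Big).
\end{equation}

\subsection{Regular solutions}

A solution is \emph{regular with initial value $\xi$} if $u\to\xi$ and $\Phi\to0$ as $t\to-\infty$. Fix $\iota_0\in(\iota_\infty,1/(p-1))$ such that $\kappa\iota_0>1$ and $\mu:=\gamma+d\iota_0>0$. This is possible by (H$_2$) and $s>p$. Since $|\psi(z)|\le C|z|^{\iota_0}$, regular solutions satisfy
\begin{equation}\label{origin}
|\dot u(t)|\le Ce^{\mu t}\sup_{(-\infty,t]}|u|^{\kappa\iota_0}.
\end{equation}
In particular, a regular solution with $\xi=0$ vanishes near $-\infty$, and then identically by \eqref{dE}. By oddness it suffices to consider $\xi>0$.

\begin{lemma}\label{lem:ivp}
For each $\xi>0$ there is a unique regular solution $u_\xi$. It is defined on $\R$, the zeros of $v$ and $z$ are simple, and $(v,z)$ is of class $C^1$ in $(t,\xi)$. Let $(w,\phi)=\xi\,\partial_\xi(v,z)$. Then, locally uniformly in $\xi$,
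\begin{equation}\label{minf}
\theta\to0,\quad Z\to n,\quad w/v\to1,\quad \phi/z\to\kappa\quad\text{as }t\to-\infty.
\end{equation}
\end{lemma}

\begin{proof}
Insert $\Phi(t)=\int_{-\infty}^te^{n\tau}u^\kappa\dd\tau$ into the integrated first equation of \eqref{sys}. This gives a fixed point problem for continuous $u\colon(-\infty,t_0]\to[\xi/2,2\xi]$. Since $z\psi'\le\psi/(p-1)$ for $z>0$, the map is $C^1$ with derivative $O(e^{\mu t_0})$. For very negative $t_0$, the contraction principle gives existence, uniqueness, $C^1$ dependence on $\xi$, and \eqref{minf}.

By $-CE\le\dot E\le0$, the solution neither blows up nor reaches $(0,0)$ in finite time. So the zeros of $v$ and $z$ are simple. System \eqref{vz} is $C^1$ where $vz\ne0$. Near a zero of $z$, take $z$ as the independent variable. The resulting system for $(t,v)$ is continuous, and $C^1$ in $(t,v)$. Near a zero of $v$, use $v$ in the same way. Hence uniqueness and $C^1$ dependence persist across these zeros.
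\end{proof}

The product $vz$ turns negative at each zero of $v$ and positive at each zero of $z$. Both $P$ and $\Pi$ are positive where $vz\le0$.

\subsection{Behavior at infinity}

We call $u_\xi$ a \emph{bound state} if
\[
\int_\R\big(e^{\sigma t}z\psi+e^{nt}|u|^s\big)\dd t<\infty.
\]
Fix $a_\ast\in(a,a_p)$ and put $P_\ast=E-a_\ast vz$. Since $p'>\sigma/(\beta-a_\ast)$, identities \eqref{dN} and \eqref{dP} provide $E_0\in(0,\Psi(z_c))$ and $c_0>0$ such that
\begin{equation}\label{dPs}
\ddt(e^{\sigma t}P_\ast)\le-c_0\big(e^{\sigma t}z\psi+e^{nt}|u|^s\big)\quad\text{whenever }E<E_0.
\end{equation}
We call $u_\xi$ \emph{trapped} if $E<E_0$ and $P_\ast<0$ at some time. Both inequalities then persist, so $u_\xi$ has no later zeros. Nearby initial values also give trapped solutions, with the same number of zeros.

\begin{lemma}\label{lem:nodal}
There is $\eta_0>0$ with the following property. If $0\le t_1<t_2$, $u(t_2)=0$, and $(u\Phi)(t_1)\le2^\kappa n^{-1}|u(t_1)|^s$, then $I:=\int_{t_1}^{t_2}e^{\sigma t}z\psi\dd t\ge\eta_0$.
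\end{lemma}

\begin{proof}
By (H$_1$), $|\psi|^p\le Cz\psi$, that is, $e^{pa_pt}|\dot u|^p\le Ce^{\sigma t}z\psi$. H\"older's inequality gives $|u(t)|\le Ce^{-a_pt}I^{1/p}$ on $[t_1,t_2]$. By \eqref{dN} and $n<sa_p$,
\[
0<I=(u\Phi)(t_1)+\int_{t_1}^{t_2}e^{nt}|u|^s\dd t\le CI^{s/p}.
\]
The claim follows since $s>p$.
\end{proof}

\begin{lemma}\label{lem:inf}
Every $u_\xi$ has finitely many zeros, $E\to0$ as $t\to\infty$, and $vz>0$ for large $t$. The solution is either trapped or a bound state, but not both. For a bound state, $P$, $P_\ast$, $\Pi$ are positive for large $t$. Moreover, as $t\to\infty$,
\[
\theta\to\theta_\infty:=p'a_p=\frac\beta{p-1}-\gamma,\quad Z\to0,
\]
$Z$ is integrable, and $\Phi$ and $e^{\theta_\infty t}u$ have finite nonzero limits.
\end{lemma}

\begin{proof}
By \eqref{dE}, $z$ is bounded, $v\to0$, and $z\psi$ is integrable at $\infty$. Integrating $\ddt(vz)=-\sigma vz+Hv^2-z\psi$ over $[t,t+1]$ gives $\int_t^{t+1}Hv^2\to0$. Hence $E\to0$.

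If $u$ is not trapped, then \eqref{dPs} shows that $P_\ast>0$ for large $t$ and that $u$ is a bound state. It then has finitely many zeros by Lemma \ref{lem:nodal}. In either case we may assume $u>0$ for large $t$, so that $\Phi$ increases. If $\Phi$ stayed nonpositive, $u$ would be nondecreasing and $\dot\Phi\ge C^{-1}e^{nt}$, which is absurd. So $vz>0$ eventually.

If $u$ is trapped, then $u\Phi\ge C^{-1}$ for large $t$. Were it also a bound state, $\int^\infty u\Phi\,\theta\dd t<\infty$ would make $\theta$ integrable. Then $u$ would have a positive limit, contradicting $\int^\infty e^{nt}u^s\dd t<\infty$.

Finally, let $u$ be a bound state. Then $u$ decreases to $0$. For large $t$ we have $P>P_\ast>0$, so $\Gamma>\bar g\theta/\nu\ge c_1\theta$ with $c_1>0$. By \eqref{ratios}, $Z\le Cu^{c_1}\to0$. Now $P_\ast>0$ gives $\theta\ge a_\ast/2$ for large $t$. Thus $u$ and $Z$ decay exponentially, and $\Phi$ has a finite positive limit. The remaining assertions follow from \eqref{sys} and (H$_1$).
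\end{proof}

\begin{lemma}\label{lem:ends}
For small $\xi$, $u_\xi$ has no zeros. As $\xi$ ranges over $(0,\infty)$, the number of zeros of $u_\xi$ is unbounded.
\end{lemma}

\begin{proof}
For small $\xi$, \eqref{origin} gives $\xi/2\le u\le\xi$ on $(-\infty,0]$. Hence $0<\Phi(0)\le\xi^\kappa/n$, and $E(0)$ and $P_\ast(0)$ tend to $0$ with $\xi$. By Lemma \ref{lem:nodal} with $t_1=0$ and \eqref{dPs}, $P_\ast$ would be negative at a zero of $u$. This is impossible.

For $\ell>1$, define $t_\ell$ by $e^{\eps t_\ell}\psi(\ell)^\kappa=\ell$ and take $\xi=e^{\gamma t_\ell}\psi(\ell)$. Then $(v/\psi(\ell),z/\ell)(\cdot+t_\ell)$ is the regular solution with initial value $1$ of \eqref{vz} with $\psi$ replaced by $\psi_\ell=\psi(\ell\,\cdot)/\psi(\ell)$. As $\ell\to\infty$, we have $\psi_\ell(z)\to|z|^{\iota_\infty}\operatorname{sgn}z$ and $|\psi_\ell(z)|\le1+|z|^{\iota_0}$. The latter bound controls the rescaled solutions uniformly near $-\infty$. Their energies are then bounded above and below by positive constants on compact intervals.

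A subsequence therefore converges locally uniformly to a pair $(v,z)$ that never equals $(0,0)$ and satisfies the second equation in \eqref{vz}. The zeros of $z$ are simple, so away from them the first equation holds with the limit nonlinearity. For this regular solution, $\iota=\iota_\infty$, $\nu=1+\iota_\infty$, and $g=\kappa\iota_\infty-1$ are constants. By \eqref{dP} and (H$_3$), $e^{\sigma t}P$ increases strictly from $0$. The zeros of $v$ are simple, so it suffices to show that there are infinitely many.

If not, we may assume as above that $v,z>0$ for large $t$. Then $\dot\theta\ge\theta(\theta-\beta\iota_\infty)$ and $\dot Z\le Z(n-Z)$. Since $\theta$ does not blow up, both $\theta$ and $Z$ are bounded. So $e^{\sigma t}vz\ge C^{-1}$ by \eqref{ratios}, while $vz$ is bounded. Hence
\[
\theta^sZ^\nu=e^{\eps\nu t}(vz)^g\ge C^{-1}e^{(\eps\nu-\sigma\max\{g,0\})t}\to\infty,
\]
because $\eps\nu-\sigma g=s(\sigma-(\beta-a)\nu)>0$. This is a contradiction.
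\end{proof}

\section{Monotone solutions and the linearized system}\label{sec:lin}

\subsection{Monotone solutions}

We call $u_\xi$ \emph{monotone} if $\Pi>0$ on $\R$. By \eqref{ratios}, $\dot z/z$ is then strictly decreasing between the zeros of $z$. The first lemma applies to every $u_\xi$.

\begin{lemma}\label{lem:first}
We have $\Pi>0$ near $-\infty$, locally uniformly in $\xi$. Suppose that $\Pi(t')=0$, and that $\Pi>0$ either on $(-\infty,t')$ or on an interval $[t'',t')$ with $|z(t'')|\le|z(t')|$. Then
\[
Y(t')>0,\quad P(t')<0,\quad |z(t')|<z_c.
\]
\end{lemma}

\begin{proof}
By \eqref{minf}, $e^{\sigma t}P$ and $e^{\sigma t}\Pi$ vanish at $-\infty$, and $\eps-gY=\kappa(\gamma+d\iota)+o(1)$ there. This is positive by (H$_2$), since $z\to\infty$ if $d<0$. The first claim follows from \eqref{dPi}.

At $t'$ we have $vz>0$ and $Z=n-\kappa\theta<n$, so $Y>-d$. Also $gY\ge\eps$ by \eqref{dPi}. If $Y\le0$, then $gY\le|Y|<d<\eps$. So $Y>0$ and $\bar g>g>0$, and therefore $sP=-\bar g\Psi<0$.

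Suppose that $\ell=|z(t')|\ge z_c$. Just before $t'$ we have $|z|>\ell$. If this holds on all of $(-\infty,t')$, then $P(t')>0$ by \eqref{dP}, which is false. Otherwise let $\tilde t<t'$ be the last earlier time with $|z|=\ell$. Then $\Pi(\tilde t)>0$, and \eqref{dP} gives
\[
se^{\sigma t'}P(t')\ge se^{\sigma\tilde t}P(\tilde t)>-e^{\sigma\tilde t}\bar g(\ell)\Psi(\ell)>-e^{\sigma t'}\bar g(\ell)\Psi(\ell).
\]
This contradicts $\Pi(t')=0$.
\end{proof}

For the rest of this section, $u$ is a monotone bound state with $k$ zeros $\tau_1<\dots<\tau_k$. Then $z$ has $k$ zeros $\tau_j''$. On each component of $\{z\ne0\}$, the function $Z$ decreases strictly, from $n$ or $+\infty$ to $-\infty$ or $0$. So each component contains exactly one \emph{peak}, that is, a zero of $\dot z$. The only exception is the first component when $d\le0$, on which $|z|$ decreases. We denote the peaks by $t_0,\dots,t_k$, with $t_0=-\infty$ if $d\le0$.

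The zeros of $\dot v$ lie in $\{vz<0\}$. There $\ddot v=-\psi'\dot z$ shows that they are strict local maxima of $|v|$. So each interval $(\tau_j,\tau_j'')$ contains exactly one, say $\tau_j'$, and
\[
t_{j-1}<\tau_j<\tau_j'<\tau_j''<t_j,\quad j=1,\dots,k.
\]
Put $\tau_0'=-\infty$. The \emph{descending branches} are the intervals $(t_{j-1},\tau_j'']$ and $(t_k,\infty)$. On them $Y>0$, and we read $1/Y=0$ at $\tau_j''$.

\subsection{Estimates along the branches}

The next lemma replaces the positivity of the Poho\v{z}aev function.

\begin{lemma}\label{lem:B}
On every descending branch, $B:=sP+\eps\Psi/Y>0$.
\end{lemma}

\begin{proof}
This is clear where $vz\le0$. On the initial part of the branch, where $vz>0$, put $\Theta=\Psi/(vz)=\theta/\nu$ and
\[
G=\frac{YB}{vz}=(sY+\eps)\Theta-Y(d+Y).
\]
We have $\dot Y=Z\Gamma>0$, $\dot\Theta=\Theta(\gamma+Y-\nu(Y-\Theta))$, and $\Gamma=\kappa\nu\Theta-d-Y$. At a zero of $G$, we have $d+Y>0$ and $Y-\Theta=\kappa\Theta(Y+\gamma)/(d+Y)$. Hence
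\[
\dot\Theta=-\frac{\Theta(Y+\gamma)\Gamma}{d+Y}<0,\quad \frac{\partial G}{\partial Y}=-\frac{\eps\Theta}Y-Y<0,
\]
and so $\dot G<0$. Thus $G$ stays negative after any time at which $G\le0$. But $P>0$, and hence $G>0$, near the right end of this part of the branch.
\end{proof}

Fix $j\in\{1,\dots,k\}$ and let $\ell_j=|z(t_j)|$. Then
\begin{equation}\label{peaks}
\Psi(\ell_j)<E(t_j)<E(\tau_j)=\Psi(z(\tau_j)).
\end{equation}
So for $0<\ell\le\ell_j$ there are unique $t^-\in(\tau_j,\tau_j'')$ and $t^+\in(\tau_j'',t_j]$ with $|z(t^\pm)|=\ell$. A superscript $\pm$ denotes the value at $t^\pm$, regarded as a function of $\ell$, and a prime on such a function denotes $\mathrm d/\mathrm d\ell$. Let $y^\pm=|\dot z(t^\pm)|$.

\begin{lemma}\label{lem:valley}
For $0<\ell<\ell_j$ we have $y^+\le y^-$ and $H^+/(y^+)^3\ge H^-/(y^-)^3$.
\end{lemma}

\begin{proof}
Since $E^+<E^-$ and $t^+>t^-$, we have $|v^+|<|v^-|$. By \eqref{vz},
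\begin{equation}\label{Hpm}
H^\pm=\frac{y^\pm\pm\beta\ell}{|v^\pm|}
\end{equation}
and $\ddot z=(d-\beta)\dot z+d\beta z-\kappa H\psi$. So $\Delta=((y^-)^2-(y^+)^2)/2$ satisfies $\Delta(0)=0$ and
\[
\Delta'=(2\beta-n)(y^-+y^+)+\kappa\psi(\ell)(H^+-H^-).
\]
If $\Delta\le0$, then $H^+>H^-$ by \eqref{Hpm}, so $\Delta'>0$. Hence $\Delta\ge0$. Finally, by \eqref{Hpm},
\[
\frac{H^+}{(y^+)^3}\ge\frac1{|v^+|(y^+)^2}\ge\frac1{|v^-|(y^-)^2}\ge\frac{H^-}{(y^-)^3}.\qedhere
\]
\end{proof}

\subsection{The linearized system}

The pair $(w,\phi)$ of Lemma \ref{lem:ivp} is continuous and solves
\begin{equation}\label{lin}
\dot w=-\gamma w-\psi'\phi,\quad \dot\phi=-\beta\phi+\kappa Hw.
\end{equation}
The coefficients $\psi'$ and $H$ may be infinite at the zeros of $z$ and $v$, but they are locally integrable because these zeros are simple. Define
\[
\Omega=e^{\sigma t}(\dot zw-\dot v\phi),\quad Q=\frac\kappa\eps\Omega-e^{\sigma t}v\phi,\quad M=e^{\sigma t}(v\phi-\kappa zw).
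\]
All three vanish at $-\infty$ by \eqref{minf}. Direct computation gives
\begin{gather}
\dot\Omega=\eps e^{\sigma t}Hvw,\quad \dot Q=e^{\sigma t}\psi\phi,\quad \dot M=g\dot Q,\label{dQ}\\
\eps zQ+\dot zM=e^{\sigma t}\Pi\phi.\label{QM}
\end{gather}
Away from the peaks, let $m=e^{\sigma t}\phi/\dot z$. Then
\begin{equation}\label{m}
\dot Q=m\dot\Psi,\quad \dot m=\sigma m+\frac{\eps HQ}{\dot z^2},\quad M=m\Pi+\frac{\eps Q}Y.
\end{equation}
In particular, $e^{-\sigma t}m$ is strictly increasing on any interval without peaks on which $Q>0$.

\begin{lemma}\label{lem:picone}
For $j=1,\dots,k$, the function $w$ has a zero in $[\tau_{j-1}',\tau_j')$.
\end{lemma}

\begin{proof}
Suppose not. All integrals below are over $(\tau_{j-1}',\tau_j')$. We use the Picone identity
\[
\ddt\frac{\Omega\dot v}w=\eps e^{\sigma t}Hv\dot v-e^{-\sigma t}\psi'\frac{\Omega^2}{w^2}.
\]
The quotient $\Omega\dot v/w$ tends to $0$ at both ends. At $-\infty$ this follows from \eqref{minf}. If $w(\tau_j')=0$, it follows because this zero is simple and $\Omega=O(\tau_j'-t)$. Hence $\int e^{\sigma t}Hv\dot v\ge0$.

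Let $\Psi^\ast=z\psi-\Psi\ge0$. By \eqref{vz},
\[
e^{\sigma t}Hv\dot v=-\sigma e^{\sigma t}\Psi^\ast-\ddt\big[e^{\sigma t}(\Psi+\gamma vz)\big],
\]
and $\Psi+\gamma vz=-\Psi^\ast$ where $\dot v=0$. Writing $(v_1,z_1)=(v,z)(\tau_j')$, we obtain
\begin{equation}\label{pic}
\sigma\int e^{\sigma t}\Psi^\ast\le e^{\sigma\tau_j'}\Psi^\ast(z_1).
\end{equation}
We may assume that $v$ decreases on the interval, so that $v_1<0$ and $\psi(z_1)=\gamma|v_1|$. The convexity of $\Psi$ gives $\Psi^\ast\ge\Psi^\ast(z_1)+z_1(\psi-\psi(z_1))$. Also $\psi-\psi(z_1)=-\dot v-\gamma(v-v_1)$, and an integration by parts yields
\[
\int e^{\sigma t}(\psi-\psi(z_1))\ge e^{\sigma\tau_{j-1}'}|v_1|+\beta\int e^{\sigma t}(v-v_1)>e^{\sigma\tau_{j-1}'}|v_1|.
\]
Since $\sigma z_1|v_1|\ge z_1\psi(z_1)\ge\Psi^\ast(z_1)$, these two inequalities contradict \eqref{pic}.
\end{proof}

We can now prove the main estimate of the paper.

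\begin{proposition}\label{prop:Q}
For a monotone bound state, $Q>0$ on $\R$ and $\liminf_{t\to\infty}Q>0$.
\end{proposition}

\begin{proof}
Put $h=\max\{\bar g,0\}$, $T=hQ-M$, and $R=Q-m\Psi$. Since $\dot{\bar g}=(g-\bar g)\dot\Psi/\Psi$, identities \eqref{dQ} and \eqref{m} give
\begin{equation}\label{dT}
\dot T=\dot{\bar g}R\quad\text{where }\bar g>0,\qquad \dot T=-gm\dot\Psi\quad\text{where }\bar g<0.
\end{equation}
We prove by induction on $j$ that
\begin{equation}\label{ind}
Q>0\ \text{on }(-\infty,t_j],\quad T(t_j)>0,\quad (vw)(\tau_j')>0,
\end{equation}
where a condition at $-\infty$ is understood to hold for all very negative $t$. At a peak with $Q>0$, \eqref{QM} gives $z\phi>0$. Hence $m<0$ just after such a peak.

\emph{Step 1: The case $j=0$.} Near $-\infty$, the functions $v,z,w,\phi,Q$ are positive. If $d>0$, then \eqref{m} shows that $m$ and $Q$ are positive and increasing on $(-\infty,t_0)$. Taking $z$ as the variable of integration, \eqref{cheb} gives $M(t_0)<\bar g\,Q(t_0)$. If $d\le0$, then $z$ decreases and $m<0$ near $-\infty$. There $M=\int g\dd Q\le gQ<hQ$. So \eqref{ind} holds for $j=0$.

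\emph{Step 2: Descending branches.} Assume \eqref{ind} at $j-1$, where $1\le j\le k+1$. We claim that on the descending branch starting at $t_{j-1}$, the functions $Q,R,T$ are positive and $T$ increases. They are positive at the start. As long as they remain so, $T$ increases by \eqref{dT}. Indeed, $\dot{\bar g}>0$ on the branch. Where $\bar g<0$, we have $g<0$ and $M=-T<0$, so $m<0$ by \eqref{m}.

Suppose that $t'$ is the first time at which one of $Q,R,T$ vanishes. Then $T(t')>0$. If $m(t')\le0$, then $m<0$ on $(t_{j-1},t')$. So $Q$ increases there and $R\ge Q>0$ at $t'$, a contradiction. If $m(t')>0$, then $R(t')=0$. Also $M(t')>0$ by \eqref{m}, so $T(t')>0$ forces $h=\bar g$. Substituting $Q=m\Psi$ gives
\[
T=m\Big(\bar g\Psi-\Pi-\frac{\eps\Psi}Y\Big)=-mB<0\quad\text{at }t'
\]
by Lemma \ref{lem:B}. This contradiction proves the claim.

\emph{Step 3: The sign of $vw$ at $\tau_j'$, $j\le k$.} Changing the signs of $v,z,w,\phi$ simultaneously, we may assume $z>0$ on the branch. At $\tau_j'$ we then have $v<0$, $\dot z<0$, and $\Omega=e^{\sigma t}\dot zw$. So $vw$ and $\Omega$ have the same sign there. If $m(\tau_j')\ge0$, then $v\phi\ge0$, and $Q>0$ gives $\Omega>0$.

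If $m(\tau_j')<0$, then $m<0$ and $\phi>0$ on $(t_{j-1},\tau_j']$. On $(\tau_{j-1}',t_{j-1})$ we have $\dot z>0$ and $e^{-\sigma t}m$ increases, so $\phi$ can only change sign from negative to positive. By \eqref{lin}, $e^{\gamma t}w$ first increases and then decreases strictly on $(\tau_{j-1}',\tau_j']$, the first phase possibly being empty. It is positive at the left end by \eqref{ind}. Lemma \ref{lem:picone} therefore gives $w(\tau_j')<0$. In both cases, $vw>0$ and $\Omega>0$ at $\tau_j'$.

\emph{Step 4: The interval $(\tau_j'',t_j]$ when $m(\tau_j'')\ge0$.} By \eqref{m}, $m$ and $Q$ are positive and increasing on $(\tau_j'',t_j)$. In the notation of Lemma \ref{lem:valley}, set
\[
D=m^+-m^-,\quad S=m^++m^-,\quad A^\pm=\frac{\eps H^\pm Q^\pm}{(y^\pm)^3}>0.
\]
Then $(m^\pm)'=\pm(\sigma m^\pm/y^\pm+A^\pm)$. Since $m^+\ge0$ and $y^+\le y^-$,
\[
D'\ge\frac{\sigma S}{y^-}+A^++A^-,\quad S'\ge\frac{\sigma D}{y^-}+A^+-A^-,\quad (Q^+-Q^-)'=D\psi(\ell).
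\]
We have $D(0)=0$, $S(0)\ge0$, and $D'(0+)>0$. As long as $D\ge0$, we have $Q^+\ge Q^-$, hence $A^+\ge A^-$ by Lemma \ref{lem:valley}, hence $S\ge0$, and hence $D'>0$. So $D$ is positive and increasing on $(0,\ell_j)$. With $t^-=t^-(\ell_j)$, inequality \eqref{cheb} gives
\[
M(t_j)-M(t^-)=\int_0^{\ell_j}Dg\dd\Psi\le h(\ell_j)\int_0^{\ell_j}D\dd\Psi=h(\ell_j)\big(Q(t_j)-Q(t^-)\big).
\]
Therefore $T(t_j)\ge T(t^-)>0$.

\emph{Step 5: The interval $(\tau_j'',t_j]$ when $m(\tau_j'')<0$.} Now $v\phi<0$ on $[\tau_j',\tau_j'']$. Let $t'$ be the first zero of $\phi$ in $(\tau_j'',t_j)$, or $t'=t_j$ if there is none. On $[\tau_j',t']$ the function $v$ has constant sign and $v\phi\le0$. By Step 3 and \eqref{lin}, $vw>0$ there. So $\Omega>0$ by \eqref{dQ}, and $Q=\kappa\Omega/\eps-e^{\sigma t}v\phi>0$ on $[\tau_j',t']$. If $t'=t_j$, then $z\phi\le0$ at a peak with $Q>0$, which is impossible.

Thus $t'<t_j$ and $m(t')=0$. Since $Y(t')<0$, \eqref{m} gives $M(t')<0$. On $(t',t_j)$, $m$ and $Q$ are positive and increasing. Regard $m$ there as a function of $|z|$, extend it by zero below $|z(t')|$, and apply \eqref{cheb}. This gives
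\[
M(t_j)<M(t')+\bar g(\ell_j)\big(Q(t_j)-Q(t')\big)<h(\ell_j)Q(t_j).
\]
The induction is complete.

\emph{Step 6: The last branch.} By Step 2, $Q>0$ and $T$ is positive and increasing on $(t_k,\infty)$. If $m<0$ throughout, then $Q$ increases. Otherwise $m>0$ for large $t$. Then $M>0$, and $\bar g(0)Q\ge hQ>T$. In both cases $\liminf_{t\to\infty}Q>0$.
\end{proof}

\section{Existence and uniqueness results}\label{sec:res}

\subsection{Classification of monotone bound states}

Let $\Z_k$ be the set of $\xi>0$ such that $u_\xi$ has at least $k+1$ zeros and $\Pi>0$ up to the $(k+1)$-st. This set is open by Lemmas \ref{lem:ivp} and \ref{lem:first}.

\begin{lemma}\label{lem:local}
Let $u=u_{\xi_\ast}$ be a monotone bound state with $k$ zeros, and let $\xi$ be close to $\xi_\ast$. If $\xi<\xi_\ast$, then $u_\xi$ has exactly $k$ zeros. If $\xi>\xi_\ast$, then $u_\xi$ has exactly $k+1$ zeros and $\xi\in\Z_k$. Moreover, $\liminf_{t\to\infty}|\partial_\xi u_\xi|>0$ at $\xi=\xi_\ast$.
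\end{lemma}

\begin{proof}
Quantities without a subscript belong to $u$. We may assume $u>0$ for large $t$. The ratios $U=w/v$ and $V=\phi/z$ satisfy
\[
\dot U=\theta(U-\iota V),\quad \dot V=Z(\kappa U-V),\quad \frac\eps\kappa Q=u\Phi\Big[-YU+\Big(\theta+\gamma-\frac\eps\kappa\Big)V\Big].
\]
Fix $\eta\in(0,(p-1)/2)$ with $\eta\,|\theta_\infty+\gamma-\eps/\kappa|<\beta/2$. Since $Z\to0$, the cone $|V|<\eta|U|$ is forward invariant for large $t$. If $(U,V)$ stayed outside it for all large $t$, then $|\dot V|\le CZ|V|$, so $U$ and $V$ would be bounded. Then $Q\to0$, contrary to Proposition \ref{prop:Q}. So $(U,V)$ lies in the cone for large $t$. There $Q\ge C^{-1}$ gives $U<0$ and $u|U|\ge C^{-1}$. This proves the last assertion.

Next, $\bar U=\log(u_\xi/u)$ and $\bar V=\log(\Phi_\xi/\Phi)$ satisfy
\[
\dot{\bar U}=\theta-\theta_\xi,\quad \dot{\bar V}=Z_\xi-Z,\quad \theta_\xi=\theta e^{\bar\iota\bar V-\bar U},\quad Z_\xi=Ze^{\kappa\bar U-\bar V},
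\]
where $\bar\iota\in(0,1/(p-1))$ is an average of $\iota$. Fix $L>0$ with $e^{-L/2}\theta_\infty<a_\ast/2$. In the region $|\bar V|\le\eta|\bar U|$, $0<|\bar U|\le L$, and for large $t$,
\[
\ddt|\bar U|\ge C^{-1}|\bar U|,\quad |\dot{\bar V}|\le CZ|\bar U|,
\]
with $C$ independent of $\xi$. Choose a large $t'\ge0$, beyond the zeros of $u$, such that also $E(t')<E_0$ and $e^{\sigma t'}P_\ast(t')<c_0\eta_0$. For $\xi$ near $\xi_\ast$, these two inequalities hold for $u_\xi$ as well. Moreover, $u_\xi$ has $k$ zeros and $\Pi_\xi>0$ on $(-\infty,t']$, and
\[
(\bar U,\bar V)(t')=\log(\xi/\xi_\ast)\,\big((U,V)(t')+o(1)\big).
\]
So $(\bar U,\bar V)$ starts in the region and stays there until $|\bar U|=L$, which happens in finite time.

If $\xi<\xi_\ast$, then $\bar U=L$ at that time. Hence $\theta_\xi\le e^{-L/2}\theta$ and $Z_\xi\le CZ$, so $P_{\ast,\xi}<0$. Thus $u_\xi$ is trapped with $k$ zeros.

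If $\xi>\xi_\ast$, then $\bar U=-L$ and $\theta_\xi\ge e^{L/2}\theta>\theta_\infty$. By \eqref{ratios}, $\dot\theta_\xi\ge\theta_\xi(\theta_\xi-\theta_\infty)$ as long as $u_\xi>0$. So $\theta_\xi$ blows up and $u_\xi$ has another zero. Between $t'$ and this zero, \eqref{dPs} gives $P_\xi\ge P_{\ast,\xi}>0$, and hence $\Pi_\xi>0$. A further zero is excluded by Lemma \ref{lem:nodal} and \eqref{dPs}.
\end{proof}

\begin{proposition}\label{prop:shoot}
Either $\Z_k$ is empty, or $\Z_k=(\xi_k,\infty)$, where $\xi_k>0$ and $u_{\xi_k}$ is a monotone bound state with $k$ zeros. There is no other monotone bound state with $k$ zeros.
\end{proposition}

\begin{proof}
Let $\xi_\ast>0$ be a boundary point of $\Z_k$. Suppose that $\Pi_{\xi_\ast}$ has a first zero $t'$, preceded by at most $k$ zeros of $u_{\xi_\ast}$. The three inequalities of Lemma \ref{lem:first} then hold at $t'$ for all nearby $\xi\in\Z_k$. For such $\xi$, the function $Y$ increases from $t'$ to the next zero of $u_\xi$. So $|z|<z_c$ and $P<0$ up to and including that zero, which is impossible.

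Since $\xi_\ast\notin\Z_k$, it follows that $u_{\xi_\ast}$ is monotone and has $j\le k$ zeros. It is not trapped, since nearby solutions would then have $j$ zeros. So it is a bound state. By Lemma \ref{lem:local}, a left neighborhood of $\xi_\ast$ does not meet $\Z_k$. Hence no component of $\Z_k$ has a finite right endpoint.

If $\Z_k\neq\emptyset$, then $\Z_k=(\xi_k,\infty)$, and $\xi_k>0$ by Lemma \ref{lem:ends}. Just to the right of $\xi_k$, solutions have exactly $j+1$ zeros, so $j=k$. Conversely, by Lemma \ref{lem:local}, the initial value of any monotone bound state with $k$ zeros is a boundary point of $\Z_k$.
\end{proof}

\subsection{Every bound state is monotone}

An \emph{arc} is a maximal interval on which a solution of \eqref{vz} satisfies $v,z,\Pi>0$. On an arc $Z$ is strictly decreasing, so $\theta$, $z$, $\Gamma$ are functions of $Z$.

\begin{lemma}\label{lem:comp}
Suppose that two arcs contain peaks with the same value of $z$. If $\theta_1\ge\theta_2$ at $Z=\beta$, then $\theta_1\ge\theta_2$, and hence $\Gamma_1\ge\Gamma_2$, at every common value of $Z$.
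\end{lemma}

\begin{proof}
If $\theta_1=\theta_2$ at $Z=\beta$, then the values of $v$, $z$, $t$ at the peaks agree, and the arcs coincide. Otherwise use $x=|Z-\beta|$ as the variable on either side of the peak. By \eqref{ratios},
\[
\frac{\mathrm d\log z}{\mathrm dx}=-\frac{x}{Z\Gamma},\quad \frac{\mathrm d\log\theta}{\mathrm dx}=\frac{\pm(\theta+\gamma)-\iota(z)x}{Z\Gamma},
\]
where the sign is that of $\beta-Z$. While $\theta_1>\theta_2$, the ratio $z_1/z_2$ increases from $1$. At a first point with $\theta_1=\theta_2$, we would have $\iota(z_1)<\iota(z_2)$. So $\theta_1/\theta_2$ would have a positive derivative there, a contradiction.
\end{proof}

\begin{proposition}\label{prop:mono}
If $\Pi$ vanishes at some time, then $u_\xi$ has no later zeros and is not a bound state.
\end{proposition}

\begin{proof}
Let $t_\ast$ be the first zero of $\Pi$, and let $J$ be the component of $\{vz>0\}$ containing it. We may assume $v,z>0$ on $J$, so that $v$ decreases there. Suppose that the conclusion fails. Then $J$ ends at a zero of $v$, or $u_\xi$ is a bound state and $J$ ends at $\infty$. In both cases $P$ and $\Pi$ are positive near the right end of $J$, where $Z\to0$, and $\theta$ tends to $\infty$ or $\theta_\infty$.

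\emph{Step 1: The first peak in $J$ is the highest.} By Lemma \ref{lem:first}, at $t_\ast$ we have $P<0$, $z<z_c$, and $Z<\beta$. By \eqref{dP}, $z$ exceeds $z_c$ at some later time in $J$, so $Z>\beta$ somewhere after $t_\ast$. On the other hand, $Z(t_\ast)<n$, and $\dot Z<0$ whenever $Z\ge n$. So $Z<n$ after $t_\ast$ in $J$, and therefore $d>0$. Consequently $J$ contains exactly one peak $t_1$ before $t_\ast$. Let $\ell_1=z(t_1)$.

Put $s'=s/\kappa$ and $\hat v=e^{\eps t/\kappa}v$, so that $\dot z=\hat v^\kappa-\beta z$. Consider the Sonin-type function
\[
\mathcal S=\Big[\frac{\hat v^s}s-\beta\hat vz+\frac{(\beta z)^{s'}}{s'}\Big]-\frac{d}{\kappa\beta}\,\frac{(\beta z)^{s'}}{s'}-e^{\eps t/\kappa}\big(\Psi(\ell_1)-\Psi(z)\big).
\]
The bracket is nonnegative by Young's inequality and vanishes at $t_1$. While $z<\ell_1$,
\[
\dot{\mathcal S}=-s'(\beta-a)\,\dot z\,\big(\hat v-(\beta z)^{1/\kappa}\big)-\frac\eps\kappa e^{\eps t/\kappa}\big(\Psi(\ell_1)-\Psi(z)\big)<0.
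\]
A first return to $z=\ell_1$ would give $\mathcal S\ge\mathcal S(t_1)$. So $z<\ell_1$ after $t_1$ in $J$. In particular $\ell_1>z_c$, and $z(t_c)=z_c$ for some $t_c\in(t_1,t_\ast)$.

\emph{Step 2: The last arc in $J$ has a peak.} Let $[t'',t']\subset J$ be an interval after $t_\ast$ on which $z\ge z_c$, with $t''$ as small as possible. Then $z(t'')=z_c$, $Z(t'')\ge\beta>Z(t_c)$, and $\theta(t'')>\theta(t_c)$. So $\Gamma(t'')>\Gamma(t_c)>0$, and Lemma \ref{lem:first} gives $\Pi>0$ on $[t'',t']$.

It follows that $z(t^\ast)<z_c$, where $t^\ast$ is the last zero of $\Pi$ in $J$. Hence $sP=-\bar g\Psi<0$ at $t^\ast$, and $z$ again exceeds $z_c$ later. Since $Z$ decreases after $t^\ast$, we have $\beta<Z(t^\ast)<n$. So there is a peak $t_2>t^\ast$ in $J$, of height $\ell_2<\ell_1$. Let $\mathcal A_i$ be the arc containing $t_i$.

\emph{Step 3: Comparison with first arcs.} Since $d>0$ and $E\to0$, every regular solution has a first peak. By Lemma \ref{lem:first}, it lies on the first arc, along which $(Z,\theta)\to(n,0)$ as $t\to-\infty$. As $\dot Z<0$ at this peak, its height $\ell(\xi)$ is continuous in $\xi$. Also $\ell(\xi)\to0$ as $\xi\to0$, because $z\le\xi^\kappa/n$ on $(-\infty,0]$ and $E(0)\to0$. The argument in \eqref{peaks} shows that successive peaks before $t_\ast$ decrease, so $\ell_1\le\ell(\xi)$. Hence there are $\xi''<\xi'\le\xi$ with $\ell(\xi')=\ell_1$ and $\ell(\xi'')=\ell_2$. If $J$ is the first component of $\{vz>0\}$, we take $\xi'=\xi$.

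Compare $\mathcal A_2$ with the first arc of $u_{\xi''}$. As $Z\to Z(t^\ast)\in(\beta,n)$, the function $\Gamma$ tends to $0$ on the former and to a positive number on the latter. By Lemma \ref{lem:comp}, the first arc of $u_{\xi''}$ has the larger $\theta$ and $\Gamma$ at all common values of $Z$. On $\mathcal A_2$, $Z$ takes every value in $(0,\beta]$. The same is then true on the first arc of $u_{\xi''}$. Indeed, if $Z$ had a positive limit at its right end, then $\Gamma$ would be bounded away from $0$ there. The arc could then neither end at a zero of $\Pi$ or $v$ nor continue for all time.

So either this arc ends at a zero of $v$, or $u_{\xi''}$ is positive and monotone with $\liminf_{t\to\infty}\theta\ge\theta_\infty$. In the second case $P_\ast>0$ for large $t$, since $\theta_\infty/p'>a_\ast$, and so $u_{\xi''}$ is a bound state. In both cases Proposition \ref{prop:shoot} gives $\xi'\in\Z_0$.

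If $J$ is the first component, this contradicts $\Pi(t_\ast)=0$. Otherwise $\mathcal A_1$ starts at a zero of $z$, so it passes through $Z=n$ with $\theta>0$. On the first arc of $u_{\xi'}$, however, $\theta\to0$ as $Z\to n$. By Lemma \ref{lem:comp}, $\mathcal A_1$ has the larger $\theta$ and $\Gamma$. Since $\xi'\in\Z_0$, the first arc of $u_{\xi'}$ passes through $Z(t_\ast)\in(0,\beta)$ with $\Gamma>0$. Hence $\Pi(t_\ast)>0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:general}
Assume \textnormal{(H$_1$)--(H$_3$)}. There are numbers $0=\xi_{-1}<\xi_0<\xi_1<\cdots$, tending to infinity, such that $u_\xi$ has exactly $k$ zeros if and only if $\xi_{k-1}<\xi\le\xi_k$. The bound states are exactly the solutions $u_{\xi_k}$, $k\ge0$. For each of them, $e^{\theta_\infty t}u_{\xi_k}$ has a finite nonzero limit and $\partial_\xi u_\xi|_{\xi=\xi_k}$ stays away from zero as $t\to\infty$.
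\end{theorem}

\begin{proof}
By Proposition \ref{prop:mono}, every bound state is monotone, and $\Z_k$ is the set of all $\xi$ for which $u_\xi$ has at least $k+1$ zeros. It is nonempty by Lemma \ref{lem:ends}. So Proposition \ref{prop:shoot} gives the numbers $\xi_k$. They are nondecreasing because the sets $\Z_k$ are nested, and distinct because $u_{\xi_k}$ has $k$ zeros. They tend to infinity since each $u_\xi$ has finitely many zeros. The last sentence follows from Lemmas \ref{lem:inf} and \ref{lem:local}.
\end{proof}

\subsection{Application to the elliptic equations}\label{sec:appl}

\begin{proof}[Proof of Theorem \ref{thm:dp}]
Let $\psi$ be the inverse of $y\mapsto|y|^{p-2}y+|y|^{q-2}y$, and let
\[
\gamma=\alpha+1,\quad \beta=N-1+\alpha(p-1),\quad n=N-c.
\]
For $y=\psi(z)>0$, the number $1/\iota$ is the mean of $p-1$ and $q-1$ with weights $y^{p-1}$ and $y^{q-1}$. So (H$_1$) holds with $\iota_\infty=1/(q-1)$. We have $\sigma=N+\alpha p$, $a_p=(N-p)/p$, and $\eps=(\alpha+1)s-\alpha p-c>0$. With $a_q=(N-q-b)/q$, condition (H$_3$) reads $a_q<a<a_p$, which is part of \eqref{range}. The two upper bounds for $c$ in \eqref{range} are monotone in $s$ in opposite directions, and both equal $q+b$ at $s=q$. Hence $(q-1)\gamma+d=q+b-c>0$. Also $n\le N\le\min\{\sigma,2\beta\}$, so (H$_2$) holds. Finally, $\theta_\infty=(N-p)/(p-1)$.

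Let $u$ be a weak radial solution. Testing with radial functions in $C_c^\infty(\R^N)$, including those that are constant near the origin, gives
\[
\Phi:=-r^{N-1}\big(|u'|^{p-2}u'+r^{-b}|u'|^{q-2}u'\big)=\int_0^r\varrho^{n-1}|u|^{s-2}u\dd\varrho.
\]
Since $\alpha(q-1)-b=\alpha(p-1)$, this is \eqref{sys}, with $\Phi\to0$ at $-\infty$.

Suppose that $|u|\le Ce^{-\lambda t}$ for $t\le0$, where $0\le\lambda\le a_q$. This holds for $\lambda=a_q$. Since $n>\kappa\lambda$ and $|\psi(z)|\le|z|^{1/(q-1)}$, we obtain
\[
|\dot u|\le Ce^{(\delta(\lambda)-\lambda)t},\quad \delta(\lambda)=\frac{q+b-c+(q-s)\lambda}{q-1}.
\]
The affine function $\delta$ is positive at $0$ and at $a_q$, so $\delta\ge2\delta_0>0$ on $[0,a_q]$. Thus $\lambda$ can be replaced by $\max\{\lambda-\delta_0,0\}$. After finitely many steps, $u$ is bounded and $\dot u$ is integrable at $-\infty$. So $u$ is regular. Moreover,
\[
\int_\R e^{\sigma t}z\psi\dd t=\int_0^\infty\big(|u'|^p+r^{-b}|u'|^q\big)r^{N-1}\dd r.
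\]
Hence $u$ is zero or, up to sign, a bound state.

Conversely, a bound state is bounded and is $O(r^{-(N-p)/(p-1)})$ at infinity. So $|u|/|x|\in L^p(\R^N)\cap L^q(\R^N;|x|^{-b})$ and $u\in W_\rad$. It is a weak radial solution by the density of radial test functions. Theorem \ref{thm:general} now gives all the assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phi}]
Let $\psi$ be the odd extension of $\varphi^{-1}$, and let $\gamma=1$, $\beta=N-1$, $n=N$. Then $\sigma=N$, $d=1$, $\eps=s$, and $\iota_\infty=1/(q-1)$. So (H$_1$) and (H$_2$) hold, and (H$_3$) is the condition $p^\ast<s<q^\ast$. With $\Phi=-r^{N-1}\varphi(|u'|)\operatorname{sgn}u'$, the radial solutions of \eqref{phi} are exactly the regular solutions of \eqref{sys}. The nontrivial ones of finite energy are, up to sign, the bound states. Apply Theorem \ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GN}]
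The quotient of the two sides is invariant under translations, dilations, and multiplication by nonzero constants. By the P\'olya-Szeg\H{o} inequality, there is a radial maximizing sequence, and we may normalize both gradient norms to $1$. The compact embedding then provides an optimizer.

Let $u$ be any optimizer and $u^\star$ the symmetric decreasing rearrangement of $|u|$. Then $u^\star$ is an optimizer and $\|\nabla u^\star\|_p=\|\nabla u\|_p$. After a dilation and multiplication by a constant, the Euler-Lagrange equation of $u^\star$ is \eqref{main}. By Theorem \ref{thm:dp}, $u^\star=A\,u_0(B\,\cdot)$. Since $\Phi>0$ for $u_0$, the gradient of $u^\star$ vanishes only at the origin. The theorem of Brothers and Ziemer \cite{BZ} states that equality in the P\'olya-Szeg\H{o} inequality for $p>1$ forces $|u|$ to be a translate of $u^\star$, provided the critical set of $u^\star$ in $\{0<u^\star<\sup u^\star\}$ is null. So $|u|$ is continuous and positive, and $u$ has constant sign. The converse follows from the invariances.
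\end{proof}

\subsection{Concluding remarks and open problems}

Three related questions are not covered by our results.
\begin{enumerate}
\item[(i)] \emph{The subscaled region.} The sign of $\eps$ is used throughout Section \ref{sec:lin}. We do not know whether each nodal class contains only one pair of solutions when $c>(\alpha+1)s-\alpha p$.
\item[(ii)] \emph{Nonradial ground states.} Corollary \ref{cor:GN} concerns $b=c=0$. For $b>0$, it remains to determine all $(s,c)$ for which $u_0$ has least energy among the nontrivial solutions in $W$.
\item[(iii)] \emph{Positive mass.} Passing to the flux uses the homogeneity of the right-hand side. The method does not apply as it stands when a term $|u|^{p-2}u$ is added on the left.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BDD} D. Bonheure, C. De Coster, A. Derlet, \emph{Infinitely many radial solutions of a mean curvature equation in Lorentz-Minkowski space}, Rend. Istit. Mat. Univ. Trieste \textbf{44} (2012), 259--284.

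\bibitem{BZ} J. E. Brothers, W. P. Ziemer, \emph{Minimal rearrangements of Sobolev functions}, J. Reine Angew. Math. \textbf{384} (1988), 153--179.

\bibitem{CW} W. Chen, Z. Wang, \emph{Uniqueness of prescribed-node radial bound states for a zero-mass double-power equation}, arXiv:2610.15405.

\bibitem{Co} C. V. Coffman, \emph{Uniqueness of the ground state solution for $\Delta u-u+u^3=0$ and a variational characterization of other solutions}, Arch. Rational Mech. Anal. \textbf{46} (1972), 81--95.

\bibitem{CGY} C. Cort\'azar, M. Garc\'{\i}a-Huidobro, C. S. Yarur, \emph{On the uniqueness of sign changing bound state solutions of a semilinear equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{28} (2011), 599--621.

\bibitem{ET} L. Erbe, M. Tang, \emph{Uniqueness theorems for positive radial solutions of quasilinear elliptic equations in a ball}, J. Differential Equations \textbf{138} (1997), 351--379.

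\bibitem{FLS} B. Franchi, E. Lanconelli, J. Serrin, \emph{Existence and uniqueness of nonnegative solutions of quasilinear equations in $\R^n$}, Adv. Math. \textbf{118} (1996), 177--243.

\bibitem{GJL} Y. Guo, W. Ji, Y. Luo, \emph{Uniqueness of bound states for double-power scalar field equations}, arXiv:2610.15232.

\bibitem{Kw} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. \textbf{105} (1989), 243--266.

\bibitem{MNS} E. S. de Medeiros, A. A. do Nascimento, G. Siciliano, \emph{On a zero-mass $(p,q)$-Laplacian equation involving subcritical and supercritical growth in $\R^N$}, arXiv:2607.07104.

\bibitem{PW} K. Perera, P. Winkert, \emph{A scaling approach to double phase equations in $\R^N$}, arXiv:2611.21325.

\bibitem{PoW} A. Pomponio, T. Watanabe, \emph{Some quasilinear elliptic equations involving multiple $p$-Laplacians}, arXiv:1612.04533.

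\bibitem{PS} P. Pucci, J. Serrin, \emph{Uniqueness of ground states for quasilinear elliptic operators}, Indiana Univ. Math. J. \textbf{47} (1998), 501--528.

\bibitem{PZZ} P. Pucci, J. Zhang, X. Zhong, \emph{Uniqueness of radial solutions for $m$-Laplacian equations in low dimensions}, arXiv:2511.16129.

\bibitem{ST} J. Serrin, M. Tang, \emph{Uniqueness of ground states for quasilinear elliptic equations}, Indiana Univ. Math. J. \textbf{49} (2000), 897--923.

\bibitem{T00} M. Tang, \emph{Existence and uniqueness of fast decay entire solutions of quasilinear elliptic equations}, J. Differential Equations \textbf{164} (2000), 155--179.

\bibitem{T24} M. Tang, \emph{Uniqueness of bound states to $\Delta u-u+|u|^{p-1}u=0$ in $\R^n$, $n\ge3$}, arXiv:2409.06915.

\end{thebibliography}

\end{document}
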